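\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ds}{\partial\kern-0.55em/\,}
\newcommand{\gb}{\bar g}
\newcommand{\half}{\tfrac12}
\newcommand{\FF}{\mathcal F}
\newcommand{\ga}{\mathsf g}
\newcommand{\ta}{\mathsf t}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Gauge invariant formulation of massive totally symmetric\\[4pt]
fermionic fields in FLRW and domain wall spaces}

\bigskip
{\bf Abstract}
\end{center}

\noindent
Free massive fermionic fields of any half-integer spin are studied in spatially flat FLRW spaces and flat-sliced domain walls of dimension $d\ge4$. The scale factor and the mass are arbitrary functions of the conformal coordinate. We find a real first-order action which is exactly gauge invariant. Its derivative part is a sum of Fang--Fronsdal Lagrangians. Its mass part is given in closed form by a Darboux chain and a finite family of orthogonal polynomials. For constant curvature and Racah polynomials it reduces to Metsaev's $(A)dS_d$ action. We prove that the field has the correct number of degrees of freedom, propagates causally and has positive norm. On domain walls we also obtain massless fields.

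\section{Introduction}

Massive fields of high spin in curved space are of interest for holography and for cosmology. Their free theory is well understood when the curvature is constant. Metsaev \cite{M} found the gauge invariant action of a massive totally symmetric fermion in $(A)dS_d$, following Zinoviev's treatment of bosons \cite{Z}. It is a sum of Fang--Fronsdal Lagrangians \cite{FF} and a mass term. BRST and frame-like versions followed, as did extensions to mixed symmetry and continuous spin \cite{ext}. All of them assume constant curvature, which excludes holographic flows and realistic cosmologies.

In this letter we extend the action of Ref.~\cite{M} to spatially flat FLRW spaces and flat-sliced domain walls with an arbitrary scale factor. The construction is exact and holds for every spin. To our knowledge no such action was available for spin greater than two.

Earlier results outside constant curvature are more restricted. Kulaxizi and Rahman \cite{KR} gave consistent equations, without an action, for massive bosons on spaces that include a special family of domain walls. Gravitational and inflaton couplings have been studied perturbatively \cite{pert}, and inflaton couplings also at the level of equations \cite{KeR}. The cosmological actions of Ref.~\cite{BCKS} use spatial tensors and give up boost invariance from the start. For spin $3/2$ an FLRW action is known, but its longitudinal mode can have vanishing sound speed \cite{KLM}. For bosons, Ref.~\cite{BKL} showed that a class of covariant couplings without inverse powers of the mass requires constant curvature. Our couplings are of a different kind. They are local in the fields, but they involve the normal to the slices and integrals of the background along it.

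We borrow two ideas. Metsaev wrote massive bosons and massless fermions in $AdS$ as flat Stueckelberg systems whose masses are Bessel ladder operators \cite{M2,M3}; see also \cite{GKR}. Nagasawa et al.\ \cite{N} solved the Darboux chain used below and suggested that it should govern higher spins in warped space. We show that the massive fermionic action has a hidden grading by orthogonal polynomials, and that this grading allows any Darboux chain to replace the Bessel one.

\section{Gauge invariant action of massive fermionic field in warped space}

Let the spin be $s+\half$ with $s\ge1$, let $d=D+1\ge4$, and let
\begin{equation}\label{metric}
ds^2=\Omega^2(z)\,(\eta_{ab}\,dx^adx^b+\varepsilon\,dz^2).
\end{equation}
For a domain wall $\varepsilon=1$ and $\eta_{ab}$ is Lorentzian. For a cosmology $\varepsilon=-1$ and $\eta_{ab}=\delta_{ab}$. The mass $m(z)$ is any smooth real function. We set $\iota=1$ for walls and $\iota=i$ for cosmologies, and write
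\begin{equation}
p=-i\iota\,\partial_z,\qquad M=\Omega m,\qquad u_j=j+\frac{d-3}{2},\qquad U_j=u_j+\frac12 .
\end{equation}
A rescaling of the fields removes $\Omega$, so the essential function is $M(z)$. The action of Ref.~\cite{M} covers only $M\propto1/z$ and constant $M$.

\medskip\noindent{\bf Internal spaces.}
For $0\le\ell\le s$ let $V_\ell$ be the space of functions on the grid $\lambda=\pm u_j$, $\ell\le j\le s$. Introduce the weights
\begin{equation}
w_\ell(\pm u_j)=\frac{\theta_j}{|Q_\ell'(u_j)|},\qquad Q_\ell(\lambda)=\prod_{j=\ell}^s(\lambda^2-u_j^2),
\end{equation}
and the bilinear form $(\phi,\phi')=\sum w_\ell\,\phi\phi'$. The constants $\theta_j$ are positive for walls and have modulus one for cosmologies. We require that the monic orthogonal polynomials $\pi_q$, $0\le q\le2(s-\ell)+1$, exist and have nonzero norms. This is automatic for positive $\theta_j$. We denote $\pi_q$ by $e_{\ell,n}$ and its norm $(\pi_q,\pi_q)$ by $h_{\ell,n}$, where
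\[
n=q-(s-\ell)-\half
\]
is called the {\it level}. The standard choice of weights is
\begin{equation}\label{theta}
\theta_j=\prod_{i=j}^{s-1}\frac{\kappa-U_i}{\kappa+U_i},
\end{equation}
with $\kappa>U_{s-1}$ for walls and imaginary $\kappa\ne0$ for cosmologies. The even $\pi_q$ are then Racah polynomials in $\lambda^2-u_\ell^2$, with parameters $(\ell-s-1,\,\kappa-\half,\,u_\ell-1,\,u_\ell)$. Their recurrence coefficients and norms are explicit products (\cite{KLS}, Sec.~9.2), and no factor vanishes for these $\kappa$.

Let $X$ be multiplication by $\lambda$. Let $B:V_{\ell+1}\to V_\ell$ be multiplication by $\lambda^2-u_\ell^2$, and let $\bar B:V_\ell\to V_{\ell+1}$ be restriction. Since $w_{\ell+1}=(\lambda^2-u_\ell^2)w_\ell$, the maps $B$ and $\bar B$ are transposes of each other. Orthogonality and parity give
\begin{equation}\label{XB}
\begin{aligned}
Xe_{\ell,n}&=e_{\ell,n+1}+(h_{\ell,n}/h_{\ell,n-1})\,e_{\ell,n-1},\\
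Be_{\ell+1,n}&=e_{\ell,n+1}+(h_{\ell+1,n}/h_{\ell,n-1})\,e_{\ell,n-1},\\
\bar Be_{\ell,n}&=e_{\ell+1,n+1}+(h_{\ell,n}/h_{\ell+1,n-1})\,e_{\ell+1,n-1},
\end{aligned}
\end{equation}
where terms out of range are omitted. Thus each of these maps has the form $Y=Y_++Y_-$, where $Y_\pm$ shifts the level by $\pm1$. The hermitian form on $V_\ell$ is
\begin{equation}\label{herm}
\langle\phi,\phi'\rangle=\sum w_\ell\,\phi^*\phi'\quad(\varepsilon=1),\qquad
\langle\phi,\phi'\rangle=(-1)^{s-\ell}\sum\frac{\phi^*\phi'}{Q_\ell'(\lambda)}\quad(\varepsilon=-1).
\end{equation}

\medskip\noindent{\bf Darboux chain.}
Put $W_0=M$ and $y_r=\exp(\iota^{-1}\!\int W_r\,dz)$. Define $W_r$ for $|r|\le s$ by the quadratures \cite{N}
\begin{equation}\label{W}
\begin{aligned}
W_{r+1}&=-W_r+\frac{\iota\,y_r^2}{c_{r+1}+\int y_r^2\,dz}\,,&& r\ge0,\\
W_{r-1}&=-W_r+\frac{\iota\,y_r^{-2}}{c_{r-1}-\int y_r^{-2}\,dz}\,,&& r\le0 .
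\end{aligned}
\end{equation}
For cosmologies we use the first line and set $W_{-r}=W_r^*$. Differentiation gives $W_r^2+\iota W_r'=W_{r-1}^2-\iota W_{r-1}'$. In terms of $P^\pm_r=p\pm iW_r$ this reads
\begin{equation}\label{chain}
P^-_{n+1/2}P^+_{n+1/2}=P^+_{n-1/2}P^-_{n-1/2}\equiv H_n .
\end{equation}
Note also that $W_r+W_{r-1}$ has no zeros.

The constants $c_r$ can be chosen so that the denominators do not vanish. For a cosmology this is possible on any interval, because the integral traces a curve of zero area in the complex plane. For a wall it is possible on any compact interval, by taking large real $c_r$. It is also possible on $0<z<\infty$ if $zM$ tends to limits greater than $s-\half$ at both ends. There one takes the denominators $\int_0^zy_r^2$ and $\int_z^\infty y_r^{-2}$, and l'H\^opital's rule gives $z(W_r-M)\to r$ at both ends.

To each map $Y$ in \eqref{XB} we assign the first-order operator
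\begin{equation}\label{hat}
\hat Y\bigl(\varphi(z)\,e_n\bigr)=(P^+_{n+1/2}\varphi)\,Y_+e_n+(P^-_{n-1/2}\varphi)\,Y_-e_n ,
\end{equation}
and we define
\begin{equation}\label{mub}
\mu=\hat X,\qquad b_\ell=\hat B,\qquad \bar b_\ell=\hat{\bar B},\qquad
f_\ell=\frac{b_\ell}{\sqrt{2u_\ell}},\qquad \bar f_\ell=\frac{\bar b_\ell}{\sqrt{2u_\ell}} .
\end{equation}

\medskip\noindent{\bf Lagrangian.}
We use oscillators $[\bar\alpha^a,\alpha^b]=\eta^{ab}$ and $D$-dimensional Dirac matrices $\Gamma^a$, with
\[
g=\Gamma\alpha,\qquad \gb=\Gamma\bar\alpha,\qquad \ds=\Gamma\partial,\qquad G=\alpha\partial,\qquad \bar G=\bar\alpha\partial .
\]
The field $\psi_\ell$, $0\le\ell\le s$, is a spinor of degree $\ell$ in $\alpha^a$ with values in $V_\ell$. It obeys $\gb^3\psi_\ell=0$. The gauge parameter $\xi_\ell$, $0\le\ell<s$, is a spinor of degree $\ell$ with values in $V_{\ell+1}$. It obeys $\gb\xi_\ell=0$.\footnote{For odd $d$ our formulas describe two Dirac fields. To keep one, impose $\Gamma_*R=1$ on $\psi$ and $\xi$, where $\Gamma_*$ is the chirality matrix and $R$ is the reflection $\lambda\to-\lambda$. This operator anticommutes with $K$ and commutes with the gauge transformations.} Let
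\begin{gather}
L=\ds-G\gb-g\bar G+g\ds\gb+\half gG\gb^2+\half g^2\gb\bar G-\tfrac14g^2\ds\gb^2,\label{L}\\
E_0=1-g\gb-\tfrac14g^2\gb^2,\qquad E_+=g-\half g^2\gb,\qquad E_-=\gb-\half g\gb^2 .
\end{gather}
The action is $S=\int d^Dx\,dz\,\mathcal L$, where
\begin{gather}
i\mathcal L=\sum_{\ell=0}^s\langle\psi_\ell|\,\beta\,|(K\psi)_\ell\rangle,\label{action}\\
(K\psi)_\ell=\Bigl(L+E_0\frac{\mu}{u_\ell}\Bigr)\psi_\ell+E_+\bar f_{\ell-1}\psi_{\ell-1}-E_-f_\ell\psi_{\ell+1}.\label{K}
\end{gather}
Here $\beta=\Gamma^0$ for walls and $\beta=-1$ for cosmologies. The bracket includes the form \eqref{herm}. The gauge transformations are
\begin{equation}\label{gauge}
\delta\psi_\ell=\Bigl(G+\frac{g\,\mu}{2u_{\ell-1}u_\ell}\Bigr)\xi_{\ell-1}+f_\ell\,\xi_\ell-\frac{g^2\bar f_{\ell-1}}{2u_{\ell-1}}\,\xi_{\ell-2}.
\end{equation}

\medskip\noindent{\bf Theorem.} {\it For all data as above the following statements hold.

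\noindent{\rm(i)} The action \eqref{action} is real and invariant under \eqref{gauge}.

\noindent{\rm(ii)} After an algebraic change of variables, $\mathcal L$ is the sum of the covariant Fang--Fronsdal Lagrangians of spins $\half,\dots,s+\half$ in the metric \eqref{metric}, plus terms without derivatives.

\noindent{\rm(iii)} Let $\Omega=1/|z|$ and let $m$ be constant. Put $\kappa=m$ for $AdS$ and $\kappa=im$ for $dS$, in the range stated after \eqref{theta}. With the weights \eqref{theta} and the chain $W_r=\iota(\kappa+r)/z$, the action and the gauge transformations are those of Ref.~\cite{M}.

\noindent{\rm(iv)} At tangential momentum $k$ with $k^2\ne0$, the solutions modulo gauge transformations correspond one-to-one to collections of transverse $\Gamma$-traceless solutions, of ranks $j=0,\dots,s$, of
\begin{equation}\label{dirac}
(\ds+\sigma_1p+\sigma_2M)\varphi=0 .
\end{equation}
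Propagation is within the light cone of \eqref{metric}. The norm is positive for all $k\neq0$ in a cosmology and for timelike $k$ on a wall.}

\medskip
Equation \eqref{dirac} is the Dirac equation of mass $m(z)$ in the metric \eqref{metric}, after a rescaling of $\varphi$. So (iv) gives exactly the polarizations of one massive particle of spin $s+\half$. In a four-dimensional cosmology these are $2s+2$ helicities, all governed by the same Dirac equation.

The proof rests on an operator version of the uniqueness argument of Ref.~\cite{M}. The form \eqref{K}, \eqref{gauge} with operator coefficients appeared for massless $AdS$ fields in Ref.~\cite{M3}.

\medskip\noindent{\bf Lemma.} {\it Consider a real action for fields $\psi_\ell$ with values in arbitrary internal spaces. Let it and its gauge transformations be built covariantly from $\alpha,\bar\alpha,\Gamma$, with coefficients that are differential operators in $z$. Suppose that $\partial_a$ enters only through $L\psi_\ell$ and $G\xi_{\ell-1}$. Then the action is gauge invariant if and only if it has the form \eqref{K}, \eqref{gauge} with $\mu^\dagger=\varepsilon\mu$, $\bar b_\ell=b_\ell^\dagger$ and
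\begin{equation}\label{rel}
\mu b_\ell=b_\ell\mu,\qquad \bar b_\ell b_\ell=\mu^2-u_\ell^2H .
\end{equation}
Here $H$ is defined on $V_\ell$ by $b_\ell\bar b_\ell=\mu^2-u_\ell^2H$, with $b_s=0$.}

\medskip
These relations imply that $H$ commutes with $\mu$, $b$ and $\bar b$. We prove the Lemma and (i) in Section~5, statements (ii) and (iii) in Section~3, and (iv) in Section~4.

\section{Covariant form and limit of $(A)dS_d$}

{\bf Derivative terms.} Consider the sum of the flat $d$-dimensional Fang--Fronsdal Lagrangians of ranks $j=0,\dots,s$. Appendix~A rewrites it in terms of fields $\psi_\ell$ with values in $\oplus_{j\ge\ell}\mathbb C^2$, in such a way that the Lemma applies. We call the $j$-th summand {\it block} $j$. The resulting operators $\mu,b,\bar b$ are constant block diagonal matrices times $p$.

On block $j$ at $\ell=j$ we have $\mu=u_j\sigma_1p$ and $b_j\bar b_j=0$, so $H=p^2$. By \eqref{rel}, $\bar bb=(u_j^2-u_{j-1}^2)p^2$ there. Hence the matrix of $b$ is invertible on block $j$, and it carries $\mu$ and $H$ to $\ell=j-1$. Repeating this step, we find bases in which
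\begin{equation}\label{symb}
\mu=u_j\sigma_1\,p,\qquad b_\ell=\bar b_\ell=(u_j^2-u_\ell^2)^{1/2}\,p\qquad\text{on block }j.
\end{equation}
These are $Xp$, $Bp$ and $\bar Bp$ in the basis of even and odd functions supported at $\pm u_j$, normalized with $|w_\ell|$. The hermitian forms agree at $\ell=j$. They then agree for all $\ell$, because $B^\dagger=\varepsilon\bar B$ on both sides.

The operators \eqref{mub} differ from \eqref{symb} by terms without derivatives. The same is true of the covariant Lagrangians and gauge transformations in the metric \eqref{metric}, once we extract a factor $\Omega^{(1-d)/2}$ from the fields and $\Omega^{(3-d)/2}$ from the parameters. This proves (ii).

\medskip\noindent{\bf The $AdS$ action.} We use the following facts from Ref.~\cite{M}, in units of the $AdS$ radius. The action is real and gauge invariant, and it couples rank $j$ only to ranks $j$ and $j\pm1$. On a $\gamma$-traceless field of rank $j$, its diagonal part is the Dirac action of mass $mU_s/U_j$. The variation of the rank-$j$ field contains only parameters of rank at most $j$. The normalized rank-$j$ parameter enters it with the coefficient
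\[
\Bigl[\frac{(U_s^2-U_j^2)(m^2-U_j^2)}{2U_j}\Bigr]^{1/2}.
\]

Take $\Omega=1/z$ and, at first, large $m=\kappa$. By the Lemma this action is given by operators $\mu,b,\bar b$ of the form $Yp+Y^0/z$, where $Y=X,B,\bar B$. The facts just listed give their entries in block row $\ell$ of $V_\ell$:
\begin{equation}\label{row}
\mu_{\ell\ell}=u_\ell\Bigl(\sigma_1p+\sigma_2\frac{\kappa U_s}{U_\ell z}\Bigr),\qquad
b_{\ell j}=\delta_{j,\ell+1}\frac{\tau}{z},\qquad
\tau^2=\frac{u_\ell}{U_\ell}(U_s^2-U_\ell^2)(\kappa^2-U_\ell^2).
\end{equation}
The only other entry of $\mu$ in this row is $\mu_{\ell,\ell+1}$. The coefficient of $p$ in the $(\ell,\ell+1)$ entry of $\mu b=b\mu$ fixes it:
\begin{equation}\label{off}
\mu_{\ell,\ell+1}=\frac{\tau\,\sigma_1}{z\sqrt{2U_\ell}} .
\end{equation}

{\it Step 1: the grading.} By scale invariance $H=p^2+Zp/z+(A-\frac14)/z^2$ with constant matrices $Z$ and $A$. The $p^2$ terms of $[H,Yp+Y^0/z]=0$ show that $Z$ commutes with $X$, $B$ and $\bar B$. Since $X$ has simple spectrum, $Z$ is diagonal in $\lambda$, and its value at $\pm u_j$ does not depend on $\ell$. At $\ell=j$ this value is zero by \eqref{row}. Hence $Z=0$ and $A$ is hermitian. The remaining terms of the commutator give
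\begin{equation}
Y^0=\tfrac i2[A,Y],\qquad [A,[A,Y]]-2[A,Y]=Y(4A-1).
\end{equation}
The second equation says that $Y$ maps the eigenspace $A=\nu^2$ into the eigenspaces $A=(\nu\pm1)^2$. The first says that the corresponding parts of $Yp+Y^0/z$ are
\[
Y_\pm\Bigl(p\pm i\,\frac{\nu\pm\half}{z}\Bigr).
\]
For $\nu=\kappa+n$ this is \eqref{hat} with $W_r=(\kappa+r)/z$. We call the eigenspace $A=(\kappa+n)^2$ level $n$. It remains to show that these levels are the ones defined in Section~2.

{\it Step 2: the extreme levels.} We argue by downward induction on $\ell$. For $\ell=s$ the claim follows from \eqref{row}. Assume it for $\ell+1$. The images of $B$ and of $\frac i2[A,B]$ together span $V_\ell$, because $\tau\ne0$. So $V_\ell$ is a sum of levels with $|n|\le s-\ell+\half$.

Let $v$ span the lowest level $n$ of $V_{\ell+1}$, and take an $x$-independent parameter $\xi_\ell\propto z^{\kappa+n+1/2}v$. Its $z$-dependence is annihilated by $P^+$, and $X_-v=\bar B_-v=0$. So its variation is proportional to $B_-v$. In Ref.~\cite{M} a nonzero parameter has a nonzero variation, since its component of lowest rank shifts the field of that rank. Hence $e=B_-v\ne0$. The same argument with $P^-$ shows that the highest level of $V_\ell$ is not empty.

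{\it Step 3: the weights.} We have $\langle v,\bar Be\rangle=\langle e,e\rangle\ne0$, so we may rescale $e$ to have $\bar Be=v$. For $j>\ell$ the block components $e_j$ are therefore even, and $|e_j|^2\propto w_{\ell+1}(u_j)/(u_j^2-u_\ell^2)=w_\ell(u_j)$.

Since $e$ lies in the lowest level, $\mu(z^{\kappa-s+\ell}e)=0$. By \eqref{row} and \eqref{off}, row $\ell$ of this equation says that $e_\ell$ is even and that
\begin{equation}\label{e}
i\,u_\ell(s-\ell)\frac{\kappa+U_\ell}{U_\ell}\,e_\ell+\frac{\tau}{\sqrt{2U_\ell}}\,e_{\ell+1}=0 .
\end{equation}
It follows that
\begin{equation}
\frac{|e_\ell|^2}{|e_{\ell+1}|^2}=\frac{U_s+U_\ell}{2u_\ell(s-\ell)}\cdot\frac{\kappa-U_\ell}{\kappa+U_\ell}
=\frac{|Q_\ell'(u_{\ell+1})|}{|Q_\ell'(u_\ell)|}\cdot\frac{\theta_\ell}{\theta_{\ell+1}} ,
\end{equation}
with $\theta_j$ given by \eqref{theta}. Thus $|e_j|^2\propto w_\ell(u_j)$ for all $j$, and in particular $e$ is cyclic for $X$.

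The operator $X$ shifts the level by one, and the highest level is not empty. So no level is empty. Their number equals $\dim V_\ell$, so each is one-dimensional, and the first $q+1$ of them are spanned by $e,Xe,\dots,X^qe$. The map $\phi(\lambda)\mapsto\phi(X)e$ therefore sends the orthogonal polynomials to the levels, and it respects $X$, $B$ and $\bar B$. This completes the induction.

\medskip
After conjugation by ${\rm diag}(e_j)$, the operators of Ref.~\cite{M} are rational in $\kappa$, as are ours. So their equality extends from large $\kappa$ to all admissible $\kappa$. The $dS$ action is obtained from the $AdS$ one by $z\to z/i$ and $\kappa=im$. Equation \eqref{e} then gives $|e_j|^2\propto|w_\ell(u_j)|$, so the hermitian forms agree again. This proves (iii). The flat massive action is the limit $\kappa\to\infty$, in which $\theta_j=1$ and $W_r=m$.

\section{Degrees of freedom and massless fields}

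{\bf Causality.} In this paragraph only, all symbols refer to $d$ flat dimensions. The Fang--Fronsdal operator is $L=\Pi\FF$, where
\begin{equation}\label{PiF}
\FF=\ds-G\gb,\qquad \Pi=1-\half g\gb-\tfrac14g^2\gb^2 ,
\end{equation}
and $\Pi$ is a nondegenerate form on triple $\gamma$-traceless tensors. Put $C=2\bar G-\ds\gb-G\gb^2$. Then
\begin{equation}\label{homot}
\gb C\psi=0,\qquad CG\xi=\Box\xi,\qquad \FF^2+GC=\Box .
\end{equation}
By (ii), our equations and gauge transformations differ from $\FF\psi=0$ and $G\xi$ by terms without derivatives. So the gauge $C\psi=0$ is reached by solving a wave equation for $\xi$. In this gauge $\Box\psi$ equals terms of at most first order. Propagation is therefore within the light cone.

\medskip\noindent{\bf Counting.} Fix $k$ with $k^2\ne0$. Let $\xi_\ell$ be the nonzero gauge parameter of highest rank. The $\Gamma$-traceless part of $\delta\psi_{\ell+1}$ is $i\zeta$, where
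\[
\zeta=(k\alpha)\xi_\ell-\frac{g\,(\Gamma k)+g^2(k\bar\alpha)}{2u_\ell+2}\,\xi_\ell .
\]
For Euclidean $k$ we find, using the Fock and spinor norm,
\begin{equation}\label{ell}
\langle\xi_\ell|\,k\bar\alpha\,|\zeta\rangle=\frac{2u_\ell+1}{2u_\ell+2}\,k^2\|\xi_\ell\|^2+\frac{u_\ell}{u_\ell+1}\|k\bar\alpha\,\xi_\ell\|^2>0 .
\end{equation}
So $\xi_\ell\mapsto(k\bar\alpha)\zeta$ is invertible. By complex covariance this holds for every non-null $k$. Thus a nonzero parameter never produces a transverse $\Gamma$-traceless variation. In particular it never acts trivially.

Now treat $z$ as the evolution variable. Let $n_\psi$ and $n_\xi$ be the numbers of components of the fields and of the parameters. By (ii) and \eqref{homot}, the coefficient of $\partial_z$ in $K$ has an $n_\xi$-dimensional kernel. The corresponding fields are Lagrange multipliers for $n_\xi$ first-class constraints. These constraints are independent, since a relation among them would give a parameter that acts trivially. The physical space therefore has dimension $n_\psi-3n_\xi$, and it carries a nondegenerate conserved hermitian form.

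Let $r_\ell$ and $t_\ell=r_\ell-r_{\ell-1}$ be the dimensions of the spaces of $\Gamma$-traceless and of transverse $\Gamma$-traceless tensor-spinors of rank $\ell$. Then
\begin{equation}\label{count}
n_\psi-3n_\xi=\sum_\ell\dim V_\ell\,(r_\ell-2r_{\ell-1}+r_{\ell-2})=2\sum_{j=0}^st_j .
\end{equation}

\medskip\noindent{\bf Solutions.} Let $(\varphi_{-1/2},\varphi_{1/2})$ be a transverse $\Gamma$-traceless solution of \eqref{dirac} of rank $j$. Since $\ds$ is invertible, \eqref{chain} allows us to extend it uniquely to a sequence $\varphi_n$ with
\begin{equation}\label{seq}
P^\pm_{n\pm1/2}\,\varphi_n=-\ds\varphi_{n\pm1}.
\end{equation}
Let $\delta_j=\sum_n d^{\,n}e_{j,n}\in V_j$ be the indicator function of the point $\lambda=u_j$, and put
\begin{equation}\label{sol}
\psi_j=\sum_nd^{\,n}\varphi_n\,e_{j,n},\qquad \psi_\ell=0\quad(\ell\ne j).
\end{equation}
We have $X\delta_j=u_j\delta_j$ and $\bar B\delta_j=0$. By \eqref{seq} this gives $\mu\psi_j=-u_j\ds\psi_j$ and $\bar b_j\psi_j=0$. Hence $K\psi=0$.

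The lowest coefficient $d^{\,n}$ is nonzero, so $\psi_j$ determines $\varphi$. By \eqref{ell}, no nonzero combination of these solutions is pure gauge. There are $2t_j$ of them for each $j$, so by \eqref{count} they exhaust the physical space.

\medskip\noindent{\bf Norm.} On a wall, take timelike $k$ in its rest frame. The solutions \eqref{sol} then have only spatial indices, and their norm density $\langle\psi_j|\psi_j\rangle$ is positive.

In a cosmology the conserved norm is $\sum_j\langle\psi_j|X|\psi_j\rangle/u_j$. It is nondegenerate and continuous on the connected set $k\ne0$, so its signature is constant. Subtracting the two equations \eqref{seq} gives
\[
\ds(\varphi_{n+1}-\varphi_{n-1})=-i(W_{n+1/2}+W_{n-1/2})\varphi_n .
\]
Hence at large $|k|$ and fixed $z$, $\varphi_n$ depends only on the parity of the level, up to terms of order $1/|k|$. In this limit $\psi_j$ is supported at $\lambda=\pm u_j$. There $\lambda$ times the form \eqref{herm} is positive. So the norm is positive for all $k\ne0$, and (iv) is proved.

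\medskip\noindent{\bf Massive and massless fields.} As expected for a Stueckelberg symmetry, no $x$-independent parameter acts trivially either. Indeed, $\delta\psi=0$ would require $\mu\xi_\ell=b\xi_\ell=0$, and hence $H\xi_\ell=0$. By \eqref{XB}, level $n+1$ of $b\xi_\ell$ is a combination of $P^+\xi^n$ and $P^-\xi^{n+2}$ with nonzero coefficients. The first term is annihilated by $P^-_{n+1/2}$ and the second by $P^+_{n+3/2}$. These two operators differ by a function without zeros, so both terms vanish. Then $P^\pm\xi^n=0$ for all $n$, and $\xi_\ell=0$ for the same reason.

On a wall we may also remove the points $\pm u_j$ with $j<j_0$ from all grids, keeping the definition of the level. The maps $X,B,\bar B$ still shift the level by $\pm1$. The proofs of (i), (ii) and (iv) go through with $j\ge j_0$. Now a true gauge symmetry appears. If $n$ is the highest level of $V_{j_0}$, the parameter $\xi_{j_0-1}\propto y_{n-1/2}^{-1}\,e_{j_0,n}$ acts trivially.

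For $j_0=s$ we obtain a massless field of spin $s+\half$ on a wall with arbitrary $M(z)$. With $W_r=(U_{s-1}+r)/z$ it is the $AdS$ field of Ref.~\cite{M3}, which is the limit $\kappa\to U_{s-1}$ of \eqref{theta}. For $0<j_0<s$ the field has the polarizations of a partially massless field. With positive weights it does not reduce to the $AdS$ invariant one, whose weights \eqref{theta} at $\kappa=U_{j_0-1}$ alternate in sign.

\section{Gauge invariance and uniqueness of Lagrangian}

{\bf Proof of the Lemma.} With $N=\alpha\bar\alpha$, the operators obey
\begin{gather*}
\{g,\gb\}=2N+D,\qquad[\gb,g^2]=2g,\qquad[\gb,G]=[\bar G,g]=\ds,\\
\{\ds,g\}=2G,\qquad\{\ds,\gb\}=2\bar G .
\end{gather*}
Terms that begin with $g^3$ drop out of the action, and we omit them. Let $\xi=\xi_\ell$ and $u=u_\ell$. Then $\gb g\xi=2(u+1)\xi$, $\gb g^2\xi=2g\xi$ and $LG\xi=0$. Substitution in \eqref{L} gives
\begin{equation}\label{ids}
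\begin{aligned}
L\xi&=(\ds-g\bar G)\xi=E_-G\xi,\\
Lg\xi&=-2u\,(G-g\ds-\half g^2\bar G)\xi=-2u\,E_0G\xi,\\
Lg^2\xi&=2(u+1)(gG-\half g^2\ds)\xi=2(u+1)\,E_+G\xi .
\end{aligned}
\end{equation}

The only covariant algebraic terms allowed in $\delta\psi$ are $\xi$, $g\xi$ and $g^2\xi$. So the general transformation is \eqref{gauge}, with $f$, $\mu$ and $\bar f$ so far unrelated. By \eqref{ids}, the terms of $K\delta\psi$ linear in $\partial_a$ cancel if and only if $K$ acts on $G\xi$ as in \eqref{K}. The tensors $(v\alpha)\xi$, with $v$ any vector, span all triple $\Gamma$-traceless tensors of rank $\ell+1$. Hence $K$ is fixed on all $\psi_\ell$ with $\ell\ge1$. Reality fixes $K$ on $\psi_0$, apart from the diagonal term, which defines $\mu$ on $V_0$. Reality is then equivalent to $\mu^\dagger=\varepsilon\mu$ and $\bar b=b^\dagger$.

For the terms without $\partial_a$ we use
\begin{gather*}
E_0\xi=\xi,\qquad E_0g\xi=-(2u+1)g\xi,\qquad E_0g^2\xi=-(u+2)g^2\xi,\\
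E_+\xi=g\xi,\qquad E_+g\xi=-u\,g^2\xi,\qquad E_+g^2\xi=0,\\
E_-\xi=0,\qquad E_-g\xi=2(u+1)\xi,\qquad E_-g^2\xi=-2u\,g\xi .
\end{gather*}
The only components of $K\delta\psi$ that remain are
\begin{equation}
\begin{aligned}
(K\delta\psi)_\ell&=\frac1u\,(\mu f_\ell-f_\ell\mu)\,\xi,\\
(K\delta\psi)_{\ell+1}&=\frac u2\,g\Bigl(\frac{\mu^2-b_{\ell+1}\bar b_{\ell+1}}{(u+1)^2}-\frac{\mu^2-\bar b_\ell b_\ell}{u^2}\Bigr)\xi,\\
(K\delta\psi)_{\ell+2}&=\frac{g^2}{2(u+1)}\,(\mu\bar f_{\ell+1}-\bar f_{\ell+1}\mu)\,\xi .
\end{aligned}
\end{equation}
The first two vanish if and only if \eqref{rel} holds. The third then vanishes by conjugation. This proves the Lemma.

\medskip\noindent{\bf The operators \eqref{mub} satisfy \eqref{rel}.} By their definition as maps of functions,
\begin{equation}\label{const}
XB=BX,\qquad X\bar B=\bar BX,\qquad B\bar B=X^2-u_\ell^2,\qquad\bar BB=X^2-u_\ell^2,
\end{equation}
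and $X^2=u_s^2$ on $V_s$. For any two maps $Y,Y'$ in \eqref{XB}, equation \eqref{chain} gives
\[
\hat Y\hat Y'=Y_+Y_+'\,P^+P^++Y_-Y_-'\,P^-P^-+(Y_+Y_-'+Y_-Y_+')\,H_n .
\]
Here $P^+P^+$, $P^-P^-$ and $H_n$ depend only on the initial level $n$, and not on $\ell$, $Y$ or $Y'$. Each identity \eqref{const} splits into three, according to the shift of the level by $2$, $-2$ or $0$. Hence it remains true for the hatted operators, with $u_\ell^2$ replaced by $u_\ell^2H_n$. This is \eqref{rel}, with $H=H_n$ on level $n$.

\medskip\noindent{\bf Reality.} From \eqref{herm} we have $X^\dagger=X$ and $B^\dagger=\varepsilon\bar B$. It suffices to show that $\hat Y^\dagger=\varepsilon\,\widehat{Y^\dagger}$. For walls this is immediate, since the levels are orthogonal and $(P^+_r)^\dagger=P^-_r$.

For cosmologies $(P^\pm_r)^\dagger=-P^\pm_{-r}$, so we must show that \eqref{herm} pairs level $n$ only with level $-n$. We use a standard duality of discrete orthogonal polynomials \cite{dBS}. Let $q_*=\dim V_\ell-1$ and $T\phi=(w_\ell Q_\ell'\phi)^*$. Since $|w_\ell Q_\ell'|=1$,
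\[
\langle T\phi,\phi'\rangle=(-1)^{s-\ell}(\phi,\phi'),\qquad (T\phi,T\phi')=(\phi,\phi')^* .
\]
By the residue theorem, \eqref{herm} vanishes on two polynomials whose degrees add up to less than $q_*$. It is also nondegenerate. So the first identity shows that $T\pi_q$ has degree at most $q_*-q$. The second shows that the $T\pi_q$ are mutually orthogonal with nonzero norms. Hence $Te_{\ell,n}\propto e_{\ell,-n}$, and the first identity gives the required pairing. This proves (i) and completes the proof of the Theorem.

\medskip
We have thus extended the massive fermionic action from $(A)dS_d$ to the backgrounds \eqref{metric}. The result has the following limitations.
\begin{itemize}
\item The couplings contain integrals of $M(z)$ and the constants $c_r$, $\theta_j$. They are not local functions of the curvature, and we have not classified all solutions of \eqref{rel}.
\item If the background has two regions of constant curvature, we can in general match the action of Ref.~\cite{M} in only one of them. In the other, the Theorem still holds, but the action need not be invariant under all the isometries.
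\item For walls our statements concern the bulk. Boundary conditions at a regular endpoint are known to be obstructed for long Darboux chains \cite{N}.
\end{itemize}
Back-reaction, and the extension to $AdS_5\times S^5$ proposed in Ref.~\cite{M}, are not treated here.

\appendix
\section{Decomposition of Fang--Fronsdal field}

It is known that dimensional reduction of the massless action gives the Stueckelberg fields \cite{ADY}. We derive the precise form used in Section~3. Take $\gamma^a=\sigma_2\Gamma^a$ and $\gamma^z=-\iota\sigma_3$. Split $\gamma\alpha=\ga+\ta$ into its tangential and normal parts, and likewise $\gamma\bar\alpha=\bar\ga+\bar\ta$. The tangential and normal parts anticommute. Below, $\FF_d$ and $\Pi_d$ are the $d$-dimensional operators \eqref{PiF} at $\partial_z=0$, and $\FF$, $\Pi$ are their tangential analogues.

Fix the rank $j$. For $0\le\ell\le j$ put $J=j-\ell$ and
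\begin{equation}
C_\ell=\sum_{i=0}^Ja_i\,\ga^i\ta^{J-i},\qquad a_0=1,\qquad [i+1]\,a_{i+1}=-(-1)^i(J-i)\,a_i .
\end{equation}
Here $[i]=i$ for even $i$, and $[i]=i-1+2u_\ell$ for odd $i$. For a $\gamma$-traceless tangential $\xi$ of rank $\ell-1$ we have $\bar\ga\ga^i\xi=[i]\ga^{i-1}\xi$, and so $(\bar\ga+\bar\ta)C_\ell\xi=0$. Moreover,
\[
\langle C_\ell\xi|C_\ell\xi'\rangle=(-1)^J\mathcal N\langle\xi|\xi'\rangle,\qquad
\mathcal N=\sum_ia_i^2\,(J-i)!\,[1]\cdots[i]>0,
\]
where the bracket is the $d$-dimensional Dirac pairing. We write the rank-$j$ field and its parameter as
\begin{equation}\label{dec}
\Psi=\sum_{\ell=0}^j\mathcal N^{-1/2}C_\ell\,\psi_\ell,\qquad \Xi=\sum_{\ell=1}^j\mathcal N^{-1/2}C_\ell\,\xi_{\ell-1}.
\end{equation}
Since $G$ commutes with $C_\ell$, the tangential gauge transformation is $\delta\psi_\ell=G\xi_{\ell-1}$.

Let $C^o=\sum_{i\ \rm odd}a_i\ga^{i-1}\ta^{J-i}$. For any tangential $\psi$ of rank $\ell$,
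\[
(\bar\ga+\bar\ta)C_\ell\psi=\bigl(2C^o+(-1)^JC_\ell\bar\ga\bigr)\psi,\qquad
\gamma^a\partial_a\,C_\ell\psi=\bigl(2GC^o+(-1)^JC_\ell\,\gamma^a\partial_a\bigr)\psi .
\]
Hence $\FF_dC_\ell\psi=(-1)^JC_\ell\FF\psi$.

Next, in any dimension and for $\gamma$-traceless $\xi,\xi'$, direct commutation gives
\[
\langle(v\alpha)\xi|\,\Pi\,|(v'\alpha)\xi'\rangle=\langle\xi|\,\half vv'-v_Av'_BM^{AB}\,|\xi'\rangle,
\]
where $M^{AB}=\alpha^A\bar\alpha^B-\alpha^B\bar\alpha^A+\frac14[\gamma^A,\gamma^B]$. Take $v,v'$ tangential. The generators $M^{ab}$ commute with $C_\ell$, and the tensors $(v\alpha)\xi$ span the tangential fields. So for $\ell,\ell'\ge1$ the tensor $C_\ell\psi_\ell$ is triple $\gamma$-traceless, and
\begin{equation}\label{form}
\langle C_\ell\psi|\,\Pi_d\,|C_{\ell'}\psi'\rangle=\delta_{\ell\ell'}(-1)^J\mathcal N\,\langle\psi|\Pi|\psi'\rangle .
\end{equation}
To include $\ell=0$, apply these statements to $\chi$, $\ga\chi$ and $\ga^2\chi$, with $\chi$ a $\gamma$-traceless tensor of rank $\ell$. At fixed $J$ they become identities between rational functions of $u_\ell$ that are regular for $u_\ell>0$. They hold for all $\ell\ge1$, and therefore also for $\ell=0$.

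The form $\Pi$ is nondegenerate, since it multiplies $\chi$, $\ga\chi$, $\ga^2\chi$ by $1$, $-u_\ell$, $-(u_\ell+1)$. So the maps \eqref{dec} are injective, and they are bijective by counting components. Combining \eqref{form} with $\FF_dC_\ell=(-1)^JC_\ell\FF$ gives
\[
\langle\Psi|\Pi_d\FF_d|\Psi\rangle=\sum_\ell\langle\psi_\ell|\Pi\FF|\psi_\ell\rangle .
\]
Finally, $\Pi\FF=\sigma_2L$ with $L$ as in \eqref{L}. The matrix $\gamma^0\sigma_2$ equals $\Gamma^0$ for walls and $-\sigma_1$ for cosmologies, in agreement with \eqref{herm} and \eqref{action} at $\ell=j$. The Dirac operator becomes $\sigma_2(\gamma^a\partial_a+\gamma^z\partial_z+M)=\ds+\sigma_1p+\sigma_2M$, as in \eqref{dirac}.

\end{document}
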